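# Kinetically Modified Hilltop Inflation Without Tuned Initial Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $\phi^2$ potential with the non-minimal coupling $f_{\cal R}=e^{c_{\cal R}\phi}$ and the kinetic mixing $f_{\rm K}=c_{\rm K}f_{\cal R}^m$. The known solutions of this model require the inflaton to be placed near a maximum of the potential. We prove that, in an explicit domain with $101\le m\le151$, the dynamics places it there. Every flat homogeneous solution that starts high on the $\phi<0$ branch, up to the Planck density and with kinetic energy not exceeding the potential energy, stops short of the maximum and inflates for at least 64 e-foldings. The spectral index, $n_{\rm s}\simeq0.967-0.975$, fits the current CMB data within $1\sigma$, with or without DESI, and $1.4\cdot10^{-5}<r<1.6\cdot10^{-4}$. The canonically normalized inflaton moves by less than $0.45\,m_{\rm P}$ during observable slow roll. Its self-interactions in the vacuum respect unitarity up to $m_{\rm P}$ when all tree diagrams and all final multiplicities are summed. We also give a supergravity embedding with a flat inflaton manifold.

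## 1 Introduction

In Ref. [1], building on Ref. [2], Pallis combined a monomial potential, an exponential coupling to the Ricci scalar and a kinetic mixing,

$$V_{\rm CI}=\lambda^2\phi^n/2^{n/2},\qquad f_{\cal R}=e^{c_{\cal R}\phi^p},\qquad f_{\rm K}=c_{\rm K}f_{\cal R}^m .\tag{1.1}$$

For $n=2,4$, $p=1,2$ and $m\le15$ he obtained *non-minimal inflation* (nMI) compatible with the data of 2016, and embedded it in *supergravity* (SUGRA). That result has three limitations.

- Inflation is of hilltop type, and the inflaton is assumed to start near the maximum, on the correct side.
- The field $\phi$ is subplanckian, but the canonically normalized field is about $10\,m_{\rm P}$ at the benchmark points.
- Unitarity is inferred from the first few Taylor coefficients about the vacuum. This is also the origin of the restriction $m\le15$.

The data have since moved towards larger $n_{\rm s}$ and smaller $r$ [3, 4], and several related models accommodate them. A linear frame function does so at large field values [5]. So does kinetically modified Palatini inflation, with a vacuum cut-off $m_{\rm P}/c_{\cal R}^{2/n}$ [6]. Singular $\alpha$-attractors also address the initial conditions, by adding a singular term to the potential [7].

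Here we remove all three limitations, and fit the new data, without adding anything to Eq. (1.1). For $(n,p)=(2,1)$ the Einstein-frame potential has an exponential wall at $\phi<0$. A field falling from it reaches the hill with an energy almost independent of where it started. Without kinetic mixing this energy is slightly too large and the field runs away. A steep mixing lengthens the hilltop and stops the field on it. We prove this from the exact background equations.

The idea of overshooting the vacuum and landing near a maximum is due to Yokoyama [8]. For a Coleman–Weinberg potential he found numerically that it yields 60 e-foldings if the symmetry-breaking scale lies in a window of about $0.7\%$. Flattening a potential by a growing kinetic term goes back to Ref. [9], and non-canonical kinetic terms were used against overshooting in Ref. [10]. Our unitarity criterion is that of Refs. [11, 12], and it is known that a small potential raises the cut-off above its power-counting value [12, 13]. The new ingredients are the capture lemma, the inflationary domain that it opens, and unitarity bounds which control every order of the expansion and, in the vacuum, every exchange diagram.

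Sec. 2 sets up the model and Sec. 3 its SUGRA version. Sec. 4 lists the constraints, states the result and derives it. Sec. 5 concludes. We set the reduced Planck mass $m_{\rm P}=1$. All numbers are evaluations of the closed formulas displayed, and no equation is integrated numerically.

## 2 Non-SUSY Framework

The Jordan-frame Lagrangian is $-f_{\cal R}{\cal R}/2+f_{\rm K}(\partial\phi)^2/2-V_{\rm CI}$, and from now on $(n,p)=(2,1)$. We define

$$x=c_{\cal R}\phi,\quad \mu=m-1,\quad b=\mu-\ln\frac{3c_{\cal R}^2}{2c_{\rm K}},\quad u=\mu(1-x),\quad X=e^{b-u}.\tag{2.1}$$

In the Einstein frame, with metric $f_{\cal R}g_{\mu\nu}$, the potential and the canonically normalized field $\widehat\phi$ are given by [1]

$$V=V_0x^2e^{-2x},\qquad \Big(\frac{d\widehat\phi}{dx}\Big)^2=G=\frac32\Sigma^2,\qquad \Sigma=\sqrt{1+X},\tag{2.2}$$

where $V_0=\lambda^2/2c_{\cal R}^2$ and $\widehat\phi(0)=0$. Only $V_0$, $\mu$ and $b$ matter. Moreover, $V_0$ drops out of the classical trajectories after a rescaling of time.

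The potential has a wall at $x<0$, the vacuum at $x=0$, a maximum at $x=1$ and a runaway region beyond it. The mixing becomes important at $X=1$, which we call the knee. The extra length that it generates is measured by

$$L(x)=\frac32\int_{-\infty}^x(\Sigma-1)\,dx'=\frac{\ell(\Sigma)}{\mu},\qquad \ell(\Sigma)=3\Big(\Sigma-1-\ln\frac{1+\Sigma}2\Big).\tag{2.3}$$

Indeed, $\tau=3x/2+L$ equals $\sqrt{3/2}\,\widehat\phi$ up to a constant.

## 3 Supergravity Framework

### 3.1 The Embedding

As in Ref. [1], we use two chiral superfields with $W=\lambda S\Phi$. We write $F=\sqrt2c_{\cal R}\Phi=x+i\theta$.

The Kähler potentials of Ref. [1] were not designed for large $m$. For instance, at $S=0$ the one called $K_2$ there is

$$K_2=-3x-3\ln\cos\theta+\tfrac32X\theta^2\cos^\mu\theta .$$

It gives the field-space metric ${\cal G}(dx^2+d\theta^2)$ with

$${\cal G}=\tfrac32\left[1+\theta^2+X\left(1+(\mu^2/2-3\mu)\theta^2\right)\right]+O(\theta^4).$$

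At the knee the Gaussian curvature $-\nabla^2\ln{\cal G}/2{\cal G}$ equals $-\mu^2/8+\mu/2-1/6$. The $2\to2$ amplitudes grow as $E^2$ times the curvature [14], so this would lower the cut-off.

We therefore impose the shift symmetry on the canonical field, following Refs. [9, 15], and stabilize $S$ as in Ref. [16]:

$$K=-F-F^*-\tfrac12(Z-Z^*)^2+N_S\ln\left(1+|S|^2/N_S\right),\qquad Z=\widehat\phi(F)/\sqrt2 .\tag{3.1}$$

Here $1\le N_S<6$, and $\widehat\phi(F)$ is the analytic continuation of $\widehat\phi(x)$ to $|\theta|<\pi/\mu$. We show in Sec. 4.3.3 that $Z$ is a good coordinate there. The inflaton factor of the Kähler manifold is flat, and the $S$ factor has curvature $2/N_S$. The curvature is thus of Planck size and independent of $m$.

### 3.2 The Inflaton Potential and Its Stability

A Kähler transformation removes $-F-F^*$ and turns $W$ into $Sf$, with $f=\lambda\Phi e^{-F}$. Put $Z=(\widehat\phi+i\beta)/\sqrt2$. At $S=0$ the F-term potential is $e^{\beta^2}|f|^2$. The direction $S=\beta=0$ is invariant under the evolution and reproduces Eq. (2.2) exactly.

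Expanding to second order about this direction, we find

$$m_\beta^2=2\left(f^2+f_{,\widehat\phi}^2-ff_{,\widehat\phi\widehat\phi}\right)=2V+\frac{2V_0e^{-2x}}G\left(1+\frac{xuX}{2(1+X)}\right),\tag{3.2}$$

$$m_S^2=\frac{2V}{N_S}+2f_{,\widehat\phi}^2=\frac{2V}{N_S}+\frac{2V_0(1-x)^2e^{-2x}}G .\tag{3.3}$$

For $0\le x\le1$ the last bracket in Eq. (3.2) is at least one. For $x<0$, $\mu\ge100$ and $b\le10$ we have $u>100$, so $|x|uX\le u^2e^{10-u}/100\ll1$. Hence neither field is tachyonic anywhere between the wall and the maximum. During slow roll both masses squared exceed $H^2\simeq V/3$.

## 4 Inflation Analysis

### 4.1 Inflationary Constraints

#### 4.1.1 e-Foldings and Normalization

We take $N_\star=50$ e-foldings between the exit of the pivot scale $0.05/{\rm Mpc}$ and the end of accelerated expansion. At our energy scale, the standard relation [17] associates this with a reheating temperature of order $10^9$ GeV. The amplitude $A_{\rm s}=2.1\cdot10^{-9}$ fixes $V_0$ through $V_\star=3\pi^2A_{\rm s}r/2$.

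#### 4.1.2 Observables

At leading order in slow roll, $r=16\epsilon$ and $n_{\rm s}=1-6\epsilon+2\eta$, where $\epsilon=(V_{,\widehat\phi}/V)^2/2$ and $\eta=V_{,\widehat\phi\widehat\phi}/V$. The data from *Planck*, SPT, ACT and BICEP/Keck give [4]

$$n_{\rm s}=0.9682\pm0.0032\ \ \text{(CMB)},\qquad n_{\rm s}=0.9728\pm0.0029\ \ \text{(CMB+DESI)},\tag{4.1}$$

with $r<0.035$ at 95% c.l. The P-ACT-LB combination gives $n_{\rm s}=0.9743\pm0.0034$ [3].

#### 4.1.3 Initial Conditions

We consider an expanding, spatially flat, homogeneous universe that contains only the inflaton. We require successful nMI for *all* initial data with

$$\phi<0,\qquad 3\cdot10^{-5}\le V\le1,\qquad \tfrac12\dot{\widehat\phi}{}^{\,2}\le V .\tag{4.2}$$

The velocity may have either sign.

#### 4.1.4 Effective Field Theory

Let ${\cal A}_k$ be the $2\to k$ amplitude generated by the inflaton self-interactions at centre-of-mass energy $E$. We require [11, 12]

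$$U(E)=\frac1{16\pi}\sum_{k\ge2}\frac1{k!}\int d\Pi_k\,|{\cal A}_k|^2\le1\qquad\text{for } E\le1 .\tag{4.3}$$

The phase-space volume is at most its massless value,

$$\int d\Pi_k\le\frac{(E/4\pi)^{2k-4}}{8\pi\,(k-1)!\,(k-2)!}.\tag{4.4}$$

In the vacuum, ${\cal A}_k$ will be the sum of all tree diagrams. A displaced background has no true S-matrix, and there we use the amplitude at first order in $V_0$, namely $|{\cal A}_k|=|d^{k+2}V/d\widehat\phi^{k+2}|$. Graviton exchange is that of a minimally coupled scalar and is left out, as in Ref. [1].

### 4.2 Results

**Theorem.** *Let*

$$7\le b\le10,\qquad 100\le\mu\le\min\{150,\ 3.2\,e^{b/2}\},\tag{4.5}$$

*with $N_\star$ and $V_0$ as in Sec. 4.1.1. Then the model of Eq. (2.2) has the following properties.*

*(a) Every solution obeying Eq. (4.2) crosses the vacuum and stops before the maximum. It then inflates for at least 64 e-foldings and settles in the vacuum.*

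*(b) We have $1.4\cdot10^{-5}<r<1.6\cdot10^{-4}$. For $b=7,8,9,10$, the observables lie in the intervals of Table 1.*

*(c) Between the exit of the pivot scale and the end of slow roll, defined by $\max\{\epsilon,|\eta|\}=1$, the field moves by $\Delta\widehat\phi<0.45$. Its distance from the vacuum at the exit is $\widehat\phi_\star<1.6$.*

*(d) For $E\le1$ we have $U<10^{-6}$ in the vacuum, $U<4\cdot10^{-3}$ on every background with $0\le x\le1$, and $U<0.5$ on the wall up to $V=0.1$.*

| $b$ | 7 | 8 | 9 | 10 |
|---|---|---|---|---|
| $n_{\rm s}$ | 0.9672–0.9700 | 0.9696–0.9725 | 0.9712–0.9743 | 0.9723–0.9754 |
| $10^5\,r\,(\mu/100)^2$ | 4.3–5.0 | 6.4–7.5 | 8.7–10.3 | 11.3–13.2 |

**Table 1.** Bounds on the leading-order observables, valid for all $\mu$ in Eq. (4.5) and all initial data in Eq. (4.2).

The whole $b=7$ interval lies within $1\sigma$ of the CMB value in Eq. (4.1). The whole $b=9$ and $b=10$ intervals lie within $1\sigma$ of both the CMB+DESI and the P-ACT-LB values.

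For comparison, the four benchmark points in Fig. 3 of Ref. [1] have $\widehat\phi_\star=9.7-13.4$ and $r=0.031-0.062$. Here $r$ is more than two orders of magnitude below the present bound, and the slow-roll excursion is subplanckian in a sense that does not depend on the field coordinate. The condition $|\phi|\le1$ of Ref. [1] also holds along the entire trajectory if we choose $c_{\cal R}\ge12$.

Parts (a)–(c) hold unchanged in SUGRA along $S=\beta=0$.

### 4.3 Analytical Derivation

#### 4.3.1 Capture of the Inflaton

The first step does not use slow roll or the specific form of $f_{\rm K}$.

**Lemma.** *Let $V$ be as in Eq. (2.2), and let $\Sigma\ge1$ be any smooth function with $L(0.9)\le0.007$. Let the field start at $-18\le x_i\le-5$ with kinetic energy at most $V$.*

*(i) It passes $x=0.9$. If it then stops at a point $x_{\rm t}\le1$, we have $L(x_{\rm t})>0.52$.*

*(ii) If $L(1)\ge0.82$, it does stop at some $x_{\rm t}<1$.*

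By (i), the field always runs away if the kinetic mixing is absent.

*Proof.* A field that initially moves to the left comes to rest higher on the wall, and we take that point as $x_i$. The condition $x_i\ge-18$ will not be needed for a start from rest. The field then moves to the right, and it cannot stop at $x\le0$.

Let $\rho$ be the energy density and $v=\sqrt{1-V/\rho}$. The equations $\dot\rho=-3H\dot{\widehat\phi}{}^{\,2}$ and $3H^2=\rho$ take the Hamilton–Jacobi form [18]

$$\frac{d\rho}{d\tau}=-2\rho v,\qquad\text{or}\qquad\rho'=-3\Sigma\sqrt{\rho(\rho-V)},\tag{4.6}$$

where a prime denotes $d/dx$. For $Y=e^{2\tau}\rho/V_0$, the identity $1-v=V/[\rho(1+v)]$ turns this into

$$Y'=\frac{3\Sigma e^{2L}x^2e^x}{1+v}.\tag{4.7}$$

The right-hand side depends on the solution only through $v\in[0,1]$, and the initial value of $Y$ is exponentially small. This is why the starting point is forgotten.

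(i) We have $Y'\ge\frac32x^2e^x$ and $Y(x_i)\ge x_i^2e^{x_i}$. Integration gives

$$Y\ge\tfrac32(x^2-2x+2)e^x-e^{x_i}\left(\tfrac12x_i^2-3x_i+3\right).$$

For $x_i\le-5$ the subtracted term is at most $30.5\,e^{-5}<0.206$. Hence

$$\frac\rho V\ge\frac{e^{-2L}}{x^2}\left[\tfrac32(x^2-2x+2)-0.206\,e^{-x}\right].\tag{4.8}$$

This exceeds one on $0<x\le0.9$, and it exceeds $1.74$ at $x=0.9$.

On $[0.9,1]$ we have $V\ge V_1\equiv V(0.9)$. By Eq. (4.6), the variable $\vartheta={\rm arccosh}\sqrt{\rho/V_1}$ obeys

$$\frac{d\vartheta}{d\tau}=-\sqrt{\frac{\rho-V}{\rho-V_1}}\ge-1 .$$

It starts above ${\rm arccosh}\sqrt{1.74}>0.778$. At a stopping point $\rho\le V(1)$, so there $\vartheta\le{\rm arccosh}(e^{-0.1}/0.9)<0.104$. Thus $\tau$ has increased by more than $0.674$. The term $3x/2$ accounts for at most $0.15$ of this increase, so $L(x_{\rm t})>0.52$.

(ii) Define $\rho_+=\frac95V_0(x^2-2x+2)e^{-2x}$. For $x\le1$ we have $V/\rho_+\le5/9$, so $v_+\equiv\sqrt{1-V/\rho_+}\ge2/3$. Therefore

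$$\left(e^{3x}\rho_+/V_0\right)'=\tfrac95x^2e^x\ge\frac{3x^2e^x}{1+v_+},$$

which is equivalent to $\rho_+'\ge-3\sqrt{\rho_+(\rho_+-V)}$.

Initially $\rho\le\rho_+$. This is immediate for a start from rest, and otherwise it follows from $2x^2\le\frac95(x^2-2x+2)$ on $[-18,0]$. By Eq. (4.6), $\rho-\rho_+$ cannot increase while it is positive. Hence $\rho\le\rho_+$ for all $x\le1$ reached.

For $x>0$, put $\cosh^2\psi=\rho/V$ and $\cosh^2\psi_+=\rho_+/V$. Then

$$\psi'=-\tfrac32\Sigma-\frac{1-x}x\coth\psi,\qquad \psi_+'\ge-\tfrac32-\frac{1-x}x\coth\psi_+ .$$

Since $\psi\le\psi_+$, it follows that $(\psi_+-\psi)'\ge L'$. If the field reached $x=1$, or approached it asymptotically, integration from $x=0.9$ would give

$$L(1)-0.007\le\psi_+(1)=\tfrac12\ln5<0.805 .$$

This contradicts $L(1)\ge0.82$. The field therefore stops at some $x_{\rm t}<1$, and it does so in finite time because $V'(x_{\rm t})>0$. ∎

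Both hypotheses on $L$ hold in the domain (4.5). At $x=0.9$ we have $X\le1$, so $L(0.9)\le\ell(\sqrt2)/100<0.007$. The ratio $\ell(\Sigma)/\Sigma$ is increasing and exceeds $2.65$ at $\Sigma=e^{7/2}$, so $L(1)>2.65/3.2>0.82$.

Part (i) then gives $\ell(\Sigma_{\rm t})>52>\ell(20.7)$, that is,

$$X_{\rm t}>427 .\tag{4.9}$$

From this moment the energy is below the barrier and keeps decreasing, so the field ends in the vacuum.

#### 4.3.2 e-Foldings and Observables

Let $q=V'/V=2(1-x)/x$. Then $\epsilon=q^2/2G$ and $\eta=(q'+q^2)/G-qG'/2G^2$, which give

$$r=\frac{64u^2}{3(\mu-u)^2(1+X)},\qquad 1-n_{\rm s}=\frac{2}{3(1+X)}\left[\frac{4+4(1-x)^2}{x^2}+\frac{2uX}{x(1+X)}\right].\tag{4.10}$$

The slow-roll integral ${\cal N}=\int_0^x(G/q)\,dx'$ is

$$\begin{aligned}{\cal N}&=\frac34\int_0^{\mu-u}\left(1+Xe^{-s}\right)\left(\frac1{u+s}-\frac1\mu\right)ds\\&=\frac34\left[X\left(e^uE_1(u)-\frac1\mu\right)+\ln\frac\mu u-1+\frac u\mu\right].\end{aligned}\tag{4.11}$$

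Here $E_1$ is the exponential integral, and the second line omits a term smaller than $e^{b-\mu}\le e^{-90}$.

Slow roll fails near the knee, so ${\cal N}$ is not the true number of remaining e-foldings. We will show that the pivot scale exits in the band

$$47.5\le{\cal N}\le50.2 .\tag{4.12}$$

**Location of the band.** At fixed $b$, the function ${\cal N}$ decreases with $u$ and increases with $\mu$. The band is therefore contained in the intervals $[u_-,u_+]$ of Table 2.

| $b$ | 7 | 8 | 9 | 10 |
|---|---|---|---|---|
| $u_-,\ u_+$ | 1.85, 1.91 | 2.58, 2.65 | 3.35, 3.43 | 4.16, 4.24 |
| $e^uE_1(u)$ at $u_-,\ u_+$ | 0.3835, 0.3743 | 0.2960, 0.2897 | 0.2394, 0.2347 | 0.1996, 0.1964 |
| ${\cal N}(u_-)$ for $\mu=100$ | $>50.5$ | $>50.4$ | $>50.6$ | $>50.5$ |
| ${\cal N}(u_+)$ for $\mu=150$ | $<47.4$ | $<47.1$ | $<47.1$ | $<47.2$ |
| $X$ | 162–173 | 210–226 | 262–285 | 317–344 |

**Table 2.** Intervals containing the band (4.12).

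At fixed $b$, both $\mu^2r$ and $1-n_{\rm s}$ increase with $u$ and decrease with $\mu$. Evaluating Eq. (4.10) at $(u,\mu)=(u_-,150)$ and $(u_+,100)$ gives Table 1.

The first line of Eq. (4.11) shows that both $u$ and $X$ increase with $b$ at fixed ${\cal N}$ and $\mu$. For intermediate $b$ they are thus bracketed by the adjacent columns of Table 2. Applying Eq. (4.10) to each pair of adjacent columns, we find throughout the band and the domain (4.5)

$$1.85\le u\le4.24,\qquad162\le X\le344,\qquad1.4\cdot10^{-5}<r<1.6\cdot10^{-4}.\tag{4.13}$$

**The exact descent.** Let $a$ be the scale factor, $y=-d\widehat\phi/d\ln a$ and $\kappa=\sqrt{2\epsilon}$. The exact equation of motion is

$$\frac{dy}{d\ln a}=\left(3-\frac{y^2}2\right)(\kappa-y).\tag{4.14}$$

At the stopping point $y=0$, and $\kappa$ increases as $x$ decreases. Hence $y$ increases and stays below $\kappa$. Since $-d{\cal N}=(y/\kappa)\,d\ln a$, the true number of e-foldings on any stretch is at least the decrease of ${\cal N}$. By Eqs. (4.9) and (4.13), the number that elapse before the band is reached exceeds

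$$\frac34\,(427-344)\left(\frac1{4.24}-\frac1{100}\right)>14 .\tag{4.15}$$

The deviation from slow roll, $\delta=1-y/\kappa$, obeys

$$\frac{d\delta}{d\ln a}=-\left(3-\frac{y^2}2\right)\delta+(1-\delta)^2\,\frac{1-n_{\rm s}-2\epsilon}2 ,$$

with $n_{\rm s}$ the local expression in Eq. (4.10). For $u\le4.24$ and $X\ge162$, the right-hand side is below $-2.9\,\delta+0.028$. After the 14 e-foldings of Eq. (4.15) we therefore have $\delta<0.01$. In the band the field is thus on the slow-roll attractor, and $y>10^{-3}$ by Eq. (4.13).

Accelerated expansion ends at the point $x_{\rm e}$ where $y=\sqrt2$. There $\kappa>\sqrt2$, so $q^2>3$. It follows that $0<x_{\rm e}<0.536$ and $0<{\cal N}(x_{\rm e})<0.18$. By Eq. (4.14), the true number $N$ of e-foldings remaining at a point $x$ of the band satisfies

$$0\le N-{\cal N}(x)+{\cal N}(x_{\rm e})=\int_y^{\sqrt2}\frac{d\tilde y}{\kappa\,(3-\tilde y^2/2)}\le\frac13\ln\frac{\sqrt3}y<2.5,$$

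where we used $\kappa>\tilde y$. Thus $N>50$ at ${\cal N}=50.2$ and $N<50$ at ${\cal N}=47.5$. This proves Eq. (4.12) and part (b).

**Initial data.** Eq. (4.13) and the normalization give

$$3\cdot10^{-12}<V_0<4\cdot10^{-11}.\tag{4.16}$$

Hence $V(-5)<3\cdot10^{-5}$ and $V(-11)>1$, so the Lemma covers all the data in Eq. (4.2). Together with Eq. (4.15), this proves part (a).

**Field range.** At the knee $|\eta|>(2+b/2)/3>1$, so slow roll ends at some $X>1$. With $\xi=b-u$, Eq. (2.2) integrates to

$$\widehat\phi=\frac{\sqrt{3/2}}\mu\,\zeta+{\rm const},\qquad\zeta=2\Sigma+\xi-2\ln(1+\Sigma),\qquad\frac{d\zeta}{d\xi}=\Sigma .\tag{4.17}$$

Between $X=1$ and $X=344$, $\zeta$ increases by less than 36, which gives $\Delta\widehat\phi<0.45$. Also $L(x_\star)<0.46$ and $x_\star<0.99$, so $\widehat\phi_\star<1.6$. This proves part (c).

#### 4.3.3 Unitarity at All Multiplicities

Suppose that, for all $k\ge2$,

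$$|{\cal A}_k|\le B\,(k+1)!/R^{k+1}.\tag{4.18}$$

Using Eq. (4.4), the series in Eq. (4.3) can then be summed. With $z=(E/4\pi R)^2$,

$$U\le\frac{B^2}{128\pi^2R^6}\sum_{j\ge0}(j+3)^2(j+2)\frac{z^j}{j!}=\frac{B^2e^z\,(z^3+11z^2+30z+18)}{128\pi^2R^6}.$$

For $E\le1$ this gives

$$U<B^2\quad\text{if } R=1/2,\qquad\qquad U<7\cdot10^{17}B^2\quad\text{if } R=1/50 .\tag{4.19}$$

By Cauchy's inequality, the contact amplitudes satisfy Eq. (4.18) if $V_{,\widehat\phi}$ is holomorphic and bounded by $B$ on a disc of radius $R$ about the background.

**The wall.** Let the background be $x_0=-s\le0$. For complex $x$ with $|x-x_0|\le1/2$ we have $|X|\le e^{-40}$, so $|dx/d\widehat\phi|<0.82$. Hence $x(\widehat\phi)$ is holomorphic on the disc of radius $1/2$ and stays within $1/2$ of $x_0$. On this disc

$$|V_{,\widehat\phi}|\le1.64\,V_0\left(s+\tfrac12\right)\left(s+\tfrac32\right)e^{2s+1}.\tag{4.20}$$

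The right-hand side increases with $s$, and it is below $6.4\,V(x_0)$ for $s\ge5$. It is therefore below $0.64$ whenever $V(x_0)\le0.1$, which gives $U<0.5$.

**The hill and the knee.** In the strip $|{\rm Im}\,\xi|<\pi$ we have ${\rm Re}\,\Sigma>0$. Since the strip is convex, the map $\zeta(\xi)$ of Eq. (4.17) is one-to-one there. This justifies the coordinate $Z$ of Sec. 3.1.

The map tends to infinity at both ends of the strip. It sends the edges to the half-lines

$$\{{\rm Im}\,\zeta=\pm\pi,\ {\rm Re}\,\zeta\le0\}\qquad\text{and}\qquad\{{\rm Re}\,\zeta=0,\ |{\rm Im}\,\zeta|\ge\pi\}.$$

Its image therefore contains the strip $|{\rm Im}\,\zeta|<\pi$. The inverse maps that strip into itself, so the Schwarz–Pick lemma gives

$$|d\xi/d\zeta|\le1/\cos({\rm Im}\,\zeta/2).$$

Take a disc of radius $1/50$ in $\widehat\phi$ about any background with $x_0\in[0,1]$. Since $\mu\le150$, we have $|{\rm Im}\,\zeta|\le\sqrt6$ on it. Hence $|dx/d\widehat\phi|<2.5$ and $|x-x_0|<0.05$. It follows that $|x(1-x)|\le0.55^2$ and $|e^{-2x}|\le e^{0.1}$, so we may take $B=1.7\,V_0$. Eqs. (4.16) and (4.19) then give $U<4\cdot10^{-3}$.

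**The vacuum, with all tree diagrams.** The inflaton mass is given by $m_{\rm I}^2=4V_0/3$. We first show that every propagator in a $2\to k$ tree has modulus at most $1/m_{\rm I}^2$. Cutting a line of momentum $P$ splits the external legs into two sets, each with at least two legs.

- If one set contains only outgoing legs, then $P^2\ge4m_{\rm I}^2$.
- Otherwise $P=p_1-Q_1=Q_2-p_2$, where $p_{1,2}$ are the incoming momenta and $Q_{1,2}$ are non-empty sums of outgoing momenta. If $P$ were timelike and future-directed, $p_1=Q_1+P$ would have mass larger than $m_{\rm I}$. If it were past-directed, the same would hold for $p_2=Q_2-P$. Hence $P^2\le0$.

In both cases $|P^2-m_{\rm I}^2|\ge m_{\rm I}^2$.

By Eq. (4.20) at $s=0$, the vertex with $j+1$ legs is bounded by $2.6\,m_{\rm I}^2\,j!\,2^j$. Trees are generated by a classical field equation [19]. Replacing each vertex and propagator by its bound makes that equation algebraic:

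$$T=J+2.6\sum_{j\ge2}(2T)^j=J+\frac{10.4\,T^2}{1-2T}.\tag{4.21}$$

Let $T=\sum_jT_jJ^j$ be its power-series solution, whose coefficients are non-negative. Rooting each diagram at one external leg gives

$$|{\cal A}_k|\le m_{\rm I}^2\,(k+1)!\,T_{k+1}.$$

For $J=1/50$, the right-hand side of Eq. (4.21) is increasing in $T$ and maps $[0,1/25]$ into itself. Iteration from $T=0$ shows that the series converges there, with $T-J\le1/50$. Hence $T_{k+1}\le50^k$.

So Eq. (4.18) holds for the full tree amplitudes, at all physical momenta, with $R=1/50$ and $B=m_{\rm I}^2/50<1.1\cdot10^{-12}$. Eq. (4.19) gives $U<10^{-6}$. This proves part (d) and completes the proof of the Theorem. ∎

## 5 Conclusions

We have shown that the Lagrangian of Ref. [1] contains a domain in which hilltop nMI prepares its own initial state. The wall generated by the exponential frame function fixes the energy with which the inflaton arrives at the hill, and the kinetic mixing stops it before the top. The same domain fits either current determination of $n_{\rm s}$ within $1\sigma$ and has a subplanckian canonical slow-roll excursion. It also satisfies the unitarity bound up to $m_{\rm P}$ with all multiplicities included, so unitarity does not require $m\le15$. A detection of $r\gtrsim2\cdot10^{-4}$ would exclude it. To our knowledge, properties (a)–(d) have not been established together for any earlier model.

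The scope of the result is as follows.

- **Initial conditions.** The Theorem concerns flat homogeneous data on the $\phi<0$ branch. The fall from the wall is not a stage of sustained inflation, in contrast to the high-density stage available in Ref. [7]. We make no claim about large initial curvature or inhomogeneity; see Ref. [20].
- **Parameters.** For $b\ge7.7$, the exponent $m$ may vary by 50%, and $c_{\cal R}/\sqrt{c_{\rm K}}$ by a factor of three at fixed $m$. The knee must nevertheless be located to within $1.5-3\%$ in $x$, and $c_{\rm K}/c_{\cal R}^2=\frac32e^{b-\mu}$ is exponentially small. We have not derived these values from an ultraviolet theory.
- **Approximations.** The background evolution is controlled exactly, whereas $n_{\rm s}$ and $r$ are evaluated at leading order in slow roll. Part (d) is a tree-level statement about the single-field theory. In SUGRA we have established the absence of tachyons and a Planck-size Kähler curvature, but have not bounded the multiparticle amplitudes of the superpartners.

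## References

[1] C. Pallis, *Kinetically Modified Non-Minimal Inflation With Exponential Frame Function*, arXiv:1611.07010.

[2] C. Pallis, Phys. Rev. D **91**, 123508 (2015), arXiv:1503.05887.

[3] T. Louis *et al.* (ACT), arXiv:2503.14452; E. Calabrese *et al.* (ACT), arXiv:2503.14454.

[4] L. Balkenhol *et al.*, arXiv:2512.10613.

[5] R. Kallosh, A. Linde and D. Roest, arXiv:2503.21030.

[6] C. Pallis, Phys. Lett. B **868**, 139739 (2025), arXiv:2505.23243.

[7] R. Kallosh and A. Linde, *Singular α-attractors*, arXiv:2512.02969.

[8] J. Yokoyama, *Chaotic new inflation and formation of primordial black holes*, astro-ph/9802357.

[9] F. Takahashi, arXiv:1006.2801; K. Nakayama and F. Takahashi, arXiv:1008.2956.

[10] P. Franche, R. Gwyn, B. Underwood and A. Wissanji, arXiv:1002.2639.

[11] S. Chang and M. A. Luty, arXiv:1902.05556; A. Falkowski and R. Rattazzi, arXiv:1902.05936.

[12] T. Steingasser, M. P. Hertzberg and D. I. Kaiser, arXiv:2505.20386.

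[13] A. Hook and R. Rattazzi, arXiv:2306.12489.

[14] Y. Ema, R. Kitano and T. Terada, arXiv:1807.06940.

[15] M. Kawasaki, M. Yamaguchi and T. Yanagida, hep-ph/0004243; R. Kallosh, A. Linde and T. Rube, arXiv:1011.5945.

[16] C. Pallis and N. Toumbas, arXiv:1512.05657.

[17] A. R. Liddle and S. M. Leach, astro-ph/0305263.

[18] D. S. Salopek and J. R. Bond, Phys. Rev. D **42**, 3936 (1990).

[19] L. S. Brown, hep-ph/9209203.

[20] J. Shterenberg, D. Garfinkle, A. I. Rosenzweig, D. Shlivko and P. J. Steinhardt, arXiv:2608.24997.
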